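\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\ran}{ran}

\title{The Sobolev space $W^{1,1}$ is primary\\ for regular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the identity of the Sobolev space $W^{1,1}$ on a cube factors
through $T$ or through $\Id-T$ whenever $T$ is regular, that is, bounded on
vector-valued functions. Hence the range or the kernel of a regular
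projection is isomorphic to $W^{1,1}$. A regular operator through which the
identity does not factor satisfies the Daugavet equation for the gradient
norm.
\end{abstract}

\section{Introduction}

A Banach space is \emph{primary} if it is isomorphic to the range or to the
kernel of each of its projections. The spaces $C[0,1]$ and $L^1[0,1]$ are
primary by theorems of Lindenstrauss and Pe\l czy\'nski \cite{LP} and of Enflo
(see \cite{ES}, \cite{Kal}). On both spaces an operator that fixes no copy of
the whole space is also small in an isometric sense: it satisfies the
\emph{Daugavet equation}
\[
\|\Id+T\|=1+\|T\|.
\]
This is due to Plichko and Popov \cite{PP} for $L^1$ and to Weis and Werner
\cite{WW} for $C(S)$. These results can be traced to one phenomenon. The
operator has a kernel, and if the kernel has mass on the diagonal, then the
operator is almost scalar on a copy of the space.

We establish this phenomenon for the Sobolev space $W^{1,1}$ in $n\ge2$
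variables. Unlike $W^{1,p}$ for $1<p<\infty$, this space is not isomorphic to
a Lebesgue space \cite{Kis}; see \cite{PW} for a survey. It is missing from the
catalogue of primary spaces in \cite{AK}. The closest results we know are
Wojciechowski's description of the translation invariant projections on the
torus \cite{Woj} and Hamad's theorem that $W^{1,1}(\R^2)$, with the gradient
norm, has the Daugavet property \cite{Ham}.

Put $I=(0,1)^n$, and let $X$ always denote a finite-dimensional normed space.
For an $X$-valued function $u$ we write $[u]_U=\int_U|Du|$, where $|Du|$ is
the operator norm of the derivative. Let $W(X)$ be $W^{1,1}(I;X)$ modulo
constants, normed by $[u]=[u]_I$, and let $W=W(\R)$. An operator $T$ on $W$ is
\emph{regular} if
\[
\|T\|_r=\sup_X\|T\otimes\Id_X\colon W(X)\to W(X)\|<\infty .
\]
We write $T$ for $T\otimes\Id_X$. This is the usual notion of regularity for
subspaces of $L^1$ \cite{Pis}. Operators built from convolutions with
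measures, Lipschitz multipliers and bi-Lipschitz changes of variables are
regular.

\begin{theo}\label{T1}
There is a constant $C=C(n)$ such that for every regular operator $T$ on $W$
there are regular operators $A,B$ with $\|A\|_r\|B\|_r\le C$ and
\[
ATB=\Id\qquad\text{or}\qquad A(\Id-T)B=\Id .
\]
Consequently the range or the kernel of a regular projection is regularly
isomorphic to $W$, and the algebra of regular operators has a unique maximal
ideal.
\end{theo}

We have not been able to remove the regularity assumption, so the primariness
of $W$ for arbitrary projections is not settled here.

The kernel argument produces a set $E$ of positive measure on which $T$ is
almost scalar. In $L^1$ this ends the proof, because $L^1(E)$ is a complemented
copy of $L^1$. In $W$ there may be no nonzero gradient at all that vanishes
off $E$; this happens if $I\setminus E$ is open, dense and connected, and $E$
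is a product of Cantor sets. Most of the paper is devoted to the following
substitute, in which the constant depends neither on $E$ nor on $\eps$.

\begin{theo}\label{T2}
Let $U\subset I$ be open, let $E\subset U$ have positive measure, and let
$\eps>0$. There are operators $A,B$ on $W$ with $AB=\Id$ such that, for all
$X$ and $u\in W(X)$, the derivative of $Bu$ vanishes off $U$ and
\[
[Bu]\le C[u],\qquad [Au]\le C[u]_U,\qquad [Bu]_{I\setminus E}\le\eps[u].
\]
Here $C$ depends only on $n$.
\end{theo}

Near $I\setminus E$ we replace $u$ by many small copies of its pieces, most of
which lie almost inside $E$, and then repeat the procedure within the copies.
Replication of this kind is familiar from the theory of gradient Young
measures \cite{KP}. The difficulty is that cutting $u$ into pieces ordinarily
increases its norm by a fixed factor, and we must cut infinitely often. The
loss is small if $u$ is nearly a function of one prescribed coordinate. We
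show that on a set of small measure such coordinates can be chosen for all $u$
at once. Here we use the covering argument of Alberti, Cs\"ornyei and Preiss
\cite{ACP}, which is closely related to Alberti's rank-one theorem \cite{Alb}.

The counterpart of the results of \cite{PP} and \cite{WW} is as follows.

\begin{theo}\label{T3}
A bounded operator $T$ on $W$ satisfies the Daugavet equation in either of the
following cases:
\begin{itemize}
\item[\rm(a)] $T$ fixes no copy of $W$;
\item[\rm(b)] $T$ is regular and $\Id$ does not factor through $T$.
\end{itemize}
\end{theo}

Part (a) is a short deduction from \cite{ES}, while (b) depends on
Theorem~\ref{T2}. In Section~2 we derive Theorem~\ref{T1} from
Theorem~\ref{T2}, which is proved in Sections~3--5. Section~6 treats the
Daugavet equation. Regularity of $T$ enters only through the next lemma.

\begin{lemma}\label{L1}
If $T$ is regular, there are a bounded measurable matrix function $a$ and a
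bounded measurable family $(\nu_z)_{z\in I}$ of positive measures on $I$ with
$\nu_z(\{z\})=0$ such that
\begin{equation}\label{kernel}
\int_U|DTu-aDu|\le\int_I\nu_z(U)\,|Du(z)|\,dz
\end{equation}
for all Borel sets $U$ and all $u\in W(X)$.
\end{lemma}

\begin{proof}
The gradient identifies $W$ with a subspace of $L^1(I;\R^n)$. Taking
$X=\ell_\infty^k$ gives
$\int\max_i|\nabla Tu_i|\le\|T\|_r\int\max_i|\nabla u_i|$. By L\'evy's theorem
\cite{Lev} (see also \cite{Pis}), an operator from a subspace of $L^1$ into
$L^1$ satisfying such an inequality extends to $L^1$. By Kalton's theorem
\cite[Th.~3.1]{Kal}, each of the $n^2$ entries of the extension has the form
$f\mapsto\int f\,d\mu_y$, where the $z$-marginal of $|\mu_y|(dz)\,dy$ has a
bounded density. The atoms $\mu_y(\{y\})$ are the entries of $a(y)$. To obtain
$\nu_z$, add the off-diagonal parts of the measures $|\mu_y|(dz)\,dy$ and
disintegrate with respect to $z$.
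\end{proof}

Scalars are real. The letter $C$ denotes constants depending only on $n$, and
further dependence is shown by subscripts. No constant depends on $X$. For a
box $Q$, we denote by $Q_\ka$ the closed concentric box obtained by shrinking
$Q$ by the factor $1-2\ka$.

\section{Proof of Theorem 1.1}

We first identify the diagonal of a regular operator.

\begin{prop}\label{P2}
Let $T$ be regular, and let $a_0$ be in the essential range of $a$. Then $a_0$
is a scalar matrix $c_0\Id$. For every $\eps>0$ there are $A,B$ with $AB=\Id$,
$\|A\|_r\|B\|_r\le C$ and $\|ATB-c_0\Id\|_r\le C\eps$.
\end{prop}

\begin{proof}
For some $\rho>0$ the set
\[
E=\{z\colon |a(z)-a_0|\le\eps,\ \nu_z(B(z,\rho))\le\eps\}
\]
has positive measure. If $Q$ is a cube of diameter less than $\rho$ and $Du=0$
off $Q$, then \eqref{kernel} gives
\begin{equation}\label{local}
\int_Q|DTu-a_0Du|\le C\eps[u]+C_T[u]_{I\setminus E}.
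\end{equation}
Transplant a fixed $u\in C_c^\infty(I)$ to cubes shrinking to a density point
of $E$. After rescaling, \eqref{local} shows that the $L^1$-distance from
$a_0\nabla u$ to the gradients is at most $C\eps[u]$. As $\eps$ is arbitrary,
$a_0\nabla u$ is a gradient. Taking Fourier transforms, we find that $a_0\xi$
is parallel to $\xi$ for all $\xi$. Thus $a_0=c_0\Id$.

Now fix $\eps$ and such a cube $Q$ with $|E\cap Q|>0$. Apply Theorem~\ref{T2}
to $E\cap Q\subset Q$ with $\eps/C_T$ in place of $\eps$. By \eqref{local},
\[
[ATBu-c_0u]\le C[TBu-c_0Bu]_Q\le C\eps[u].\qedhere
\]
\end{proof}

One of $|c_0|$ and $|1-c_0|$ is at least $1/2$. For small $\eps$, therefore,
$ATB$ or $A(\Id-T)B$ has an inverse of regular norm at most $4$. This proves
the first assertion of Theorem~\ref{T1}.

For the second we need two auxiliary maps, which will also be used in
Section~5. Given $u\in W(X)$, subtract its mean, transplant it to $I_{1/3}$,
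reflect, and multiply by a cutoff function. This gives a function $\iota u$
that vanishes off $I_{1/4}$ and is Lipschitz if $u$ is. Let $\pi$ be restriction
to $I_{1/3}$ followed by rescaling to $I$. Then
\begin{equation}\label{iota}
\pi\iota=\Id,\qquad[\iota u]\le C[u],\qquad[\pi w]\le C[w]_{I_{1/4}}.
\end{equation}
Let $\phi_k$ be homotheties, with ratios $s_k$, of $I$ onto disjoint subcubes.
The map $(u_k)\mapsto\sum_k s_k^{1-n}(\iota u_k)\circ\phi_k^{-1}$ from
$\ell_1(W)$ to $W$ has the left inverse
$w\mapsto(s_k^{n-1}\pi(w\circ\phi_k))_k$. Hence $\ell_1(W)$ is complemented in
$W$, and so $W\simeq\ell_1(W)\oplus W\simeq\ell_1(W)$. In particular
$W\simeq W\oplus\R\simeq W^{1,1}(I)$.

If $P$ is a regular projection and $APB=\Id$, then $PBA$ projects $\ran P$ onto
a copy of $W$. Pe\l czy\'nski's decomposition method now gives
$\ran P\simeq\ran P\oplus W\simeq W$. All these isomorphisms are bounded on
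$X$-valued functions, uniformly in $X$.

Finally, if $A(S+T)B=\Id$, then the first assertion applied to $ASB$ shows that
$\Id$ factors regularly through $S$ or $T$. So the regular operators through
which $\Id$ does not factor regularly form an ideal, and this ideal contains
every proper one. \qed

\section{Sets of small measure}

For $p,\theta\in\R^n$ let $|p\wedge\theta|$ be the area of the parallelogram
they span. On unit vectors this quantity satisfies the triangle inequality.
For a unit vector $\nu$ put
$\Gamma(\nu,t)=\{p\colon|p-|p|\nu|\le t|p|\}$. Given $0<\alpha<1/10$, fix a
finite $\alpha/40$-net $\Theta$ of the unit sphere. The covering by strips in
the next proof comes from \cite{ACP}.

\begin{lemma}\label{L3.1}
Let $P$ be a cube and let $S\subset P$ satisfy $|S|\le\eta|P|$. There is a
measurable map $\vartheta\colon S\to\Theta$ such that
\[
\int_S\bigl(|\nabla w\wedge\vartheta|-2\alpha|\nabla w|\bigr)^+
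\le C_\alpha\int_{3P\cap\{\nabla w\notin\Gamma(\nu,\alpha/20)\}}|\nabla w|
+C_\alpha\eta^{1/(2n)}[w]_{3P}
\]
for all scalar $w\in W^{1,1}(3P)$ and all unit vectors $\nu$.
\end{lemma}

\begin{proof}
We may take $P=I$. Let $\nu,\nu'\in\Theta$ with $|\nu\wedge\nu'|\ge\alpha$, and
let $e,e'$ be the dual basis in their span. Then $|e|,|e'|\le1/\alpha$. Write
$z=\xi e+\xi'e'+\zeta$ with $\zeta\perp\nu,\nu'$. We claim that there are
divergence-free fields $F=f(e+ge')$ and $F'=f'(e'+g'e)$ on $3I$ with
\begin{equation}\label{fields}
0\le f,f'\le1,\quad|g|,|g'|\le1,\quad f+f'\ge1\text{ a.e. on }S,\quad
\int_{3I}(f+f')\le C_\alpha\sqrt\eta .
\end{equation}
These conditions pass to weak$^*$ limits of the fields. Enlarging $S$ to an
open set and exhausting it, we may thus assume that $S$ is a finite union of
cubes of a grid of mesh $s$ in the coordinates $(\xi,\xi',\zeta)$.

Over one cube of the $\zeta$-grid, the section of $S$ consists of $J$ squares,
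say. Order their centres by declaring one larger than another if
$\Delta\xi>|\Delta\xi'|$. After at most $\sqrt J$ chains have been removed, no
chain has more than $\sqrt J$ elements, and the remainder is a union of at most
$\sqrt J$ antichains. Hence the section is covered by at most $\sqrt J$ strips
$|\xi'-\varphi_i(\xi)|\le s$ and at most $\sqrt J$ strips with the roles of
$\xi$ and $\xi'$ exchanged, all the functions being $1$-Lipschitz.

Rearrange the $\varphi_i$ pointwise in increasing order, and successively
replace $\varphi_{i+1}$ by $\max(\varphi_{i+1},\varphi_i+2s)$. The new strips
do not overlap, and they cover the old ones. Put $F=e+\varphi_i'(\xi)e'$ on the
$i$th strip and $F=0$ elsewhere. This field is divergence-free. Define $F'$ in
the same way. Each family of strips has total width at most $2s\sqrt J$, so
the Cauchy--Schwarz inequality in $\zeta$ gives \eqref{fields}.

Let $w$ have mean zero on $3I$, and let $\psi\in C_c^\infty(3I)$ be a cutoff
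equal to $1$ on $I$. Since $\int F\cdot\nabla(\psi w)=0$, the Sobolev inequality
gives
\[
\int\psi\,F\cdot\nabla w\le C_\alpha\|f\|_n\|w\|_{n/(n-1)}
\le C_\alpha\eta^{1/(2n)}[w]_{3I}.
\]
Where $\nabla w\in\Gamma(\nu,\alpha/10)$ we have
$F\cdot\nabla w\ge f|\nabla w|/2$. The set $S_{\nu,\nu'}=S\cap\{f\ge1/2\}$
therefore satisfies
\begin{equation}\label{strip}
[w]_{S_{\nu,\nu'}}\le
C_\alpha\int_{3I\cap\{\nabla w\notin\Gamma(\nu,\alpha/10)\}}|\nabla w|
+C_\alpha\eta^{1/(2n)}[w]_{3I}.
\end{equation}
The set $S_{\nu',\nu}=S\cap\{f'\ge1/2\}$ satisfies the corresponding
inequality, and the two sets cover $S$ up to a null set.

Put $S_\nu=\bigcup_{\nu'}S_{\nu,\nu'}$. Let $\vartheta(z)$ be the first
$\nu\in\Theta$ with $z\notin S_\nu$, or a fixed element of $\Theta$ if there is
none. For every $\nu_0\in\Theta$ we then have $|\vartheta\wedge\nu_0|<\alpha$
a.e. on $S\setminus S_{\nu_0}$. Given a unit vector $\nu$, choose
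$\nu_0\in\Theta$ with $\Gamma(\nu,\alpha/20)\subset\Gamma(\nu_0,\alpha/10)$.
The integrand on the left in the lemma vanishes where $z\notin S_{\nu_0}$ and
$\nabla w\in\Gamma(\nu,\alpha/20)$. Now apply \eqref{strip}.
\end{proof}

For a bounded Lipschitz function $r\ge0$ on $\R^n$, let $M_rf(z)$ be the mean
of $f(z+r(z)v)$ over $|v|<1$.

\begin{lemma}\label{L3.2}
Let $0<\lam\le1/10$.
\begin{itemize}
\item[\rm(a)] If $r$ is $2\lam$-Lipschitz, then
$|\int M_rf-\int f|\le C\lam\int f$ for $f\ge0$, and
$\|DM_ru-M_rDu\|_1\le C\lam\|Du\|_1$.
\item[\rm(b)] If $r,r'$ are $\lam$-Lipschitz and $r'\le\lam r$, then
$\|M_rM_{r'}f-M_rf\|_1\le C\lam\|f\|_1$, also for vector-valued $f$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $z\mapsto z+r(z)v$ is a bi-Lipschitz bijection whose
derivative is within $2\lam$ of the identity. For (b), let $\phi(z)=z+r'(z)v$
and $r^\pm=(1\pm3\lam)r$. The set $\phi(B(z,r(z)))$ lies between the balls
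$B(z,r^-(z))$ and $B(z,r^+(z))$. A change of variables gives
\[
|M_r(f\circ\phi)-M_rf|\le C\lam M_{r^+}|f|
+(1+3\lam)^nM_{r^+}|f|-(1-3\lam)^nM_{r^-}|f|.
\]
Integrate, use (a), and average over $v$.
\end{proof}

A \emph{directed cube} is a cube $Q$ together with a unit vector $\theta_Q$.
If $Q$ has side $s$, put
\[
\beta_Q(u)=\frac1s\inf_{g\colon\R\to X}\int_Q\|u(z)-g(\theta_Q\cdot z)\|\,dz .
\]
By the Poincar\'e inequality, $\beta_Q(u)\le C[u]_Q$.

\begin{prop}\label{P3}
Let $q$ be odd, $\ka=1/(10q)$ and $\gamma>0$. There are an integer $M$ and
$\delta>0$ with the following property. For every bounded measurable
$Z\subset\R^n$ with $|Z|\le\delta$ there are families $\cQ_1,\dots,\cQ_M$, each
consisting of pairwise disjoint directed cubes, such that:
\begin{itemize}
\item[\rm(a)] each family covers $Z$ and has total measure at most $\gamma$,
and $|Z\cap Q|\le\gamma|Q|$ for all its cubes;
\item[\rm(b)] each point lies in $\bigcup_{Q\in\cQ_m}(Q\setminus Q_{3\ka})$
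for at most $C\ka M$ indices $m$;
\item[\rm(c)] $\sum_m\sum_{Q\in\cQ_m}\beta_Q(u)\le\gamma M[u]_{\R^n}$ for all
$X$ and $u\in W^{1,1}(\R^n;X)$.
\end{itemize}
\end{prop}

\begin{proof}
We shall choose $\alpha$, an integer $K$, and $\lam,\tau,\delta$, in this
order.

\emph{The cubes.} Take a bounded open set $\Omega_{K+1}\supset Z$ of measure at
most $2\delta$. For $k=K,\dots,0$ let $\Omega_k$ be the union of all open balls
$V$ with $|V\cap\Omega_{k+1}|>\tau|V|$. Then $\Omega_k\supset\Omega_{k+1}$, and
$|\Omega_k|\le3^n|\Omega_{k+1}|/\tau$ by the maximal inequality. We choose
$\delta$ so that $|\Omega_0|\le\min(\gamma,1)$.

Let $d_k$ be the distance to the complement of $\Omega_k$. For $z\in\Omega_k$
the ball $B(z,2d_k(z))$ is not contained in $\Omega_k$, so $\Omega_{k+1}$ has
density at most $\tau$ in it. In particular
$d_{k+1}\le2\tau^{1/n}d_k\le\lam d_k$ for small $\tau$.

For $0\le j<q$ translate the half-open dyadic cubes by $(j/q,\dots,j/q)$. Let
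$\cW_k^j$ consist of the maximal translated cubes $Q$ whose side $s$ is at most
$\frac\lam{10n}\inf_Qd_k$. They partition $\Omega_k$, and maximality gives
\begin{equation}\label{whitney}
10ns\le\lam d_k(z)\le30ns\qquad(z\in Q).
\end{equation}
Let $\tilde Q\supset3Q$ be the concentric ball of radius $2ns$. By
\eqref{whitney} these balls have bounded overlap. Moreover, with
$M_k=M_{\lam d_k}$,
\begin{equation}\label{ball}
\int_{\tilde Q}f\le C|Q|\,M_kf(z)\qquad(z\in Q,\ f\ge0).
\end{equation}
We also have $|\Omega_{k+1}\cap Q|\le\eta|Q|$, where $\eta=C\tau\lam^{-n}$.

Our $M=Kq$ families are the $\cW_k^j$ with $1\le k\le K$. They satisfy (a) if
$\eta\le\gamma$. For fixed $z$ and $k$, \eqref{whitney} allows at most two
values of $s$, each of the form $2^{-l}$ with $l\ge0$. Since $q$ is odd, the
numbers $(z_i-j/q)/s$, $0\le j<q$, are equally spaced modulo $1$. At most one
of them is within $3\ka$ of an integer. Thus $z\in Q\setminus Q_{3\ka}$ for
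some $Q\in\cW_k^j$ for at most $2n$ values of $j$, which proves (b).

\emph{The directions.} For $1\le k\le K$ apply Lemma~\ref{L3.1} to each
$P\in\cW_{k-1}^0$ and $S=P\cap\Omega_k$. This defines
$\vartheta_k\colon\Omega_k\to\Theta$. For $Q\in\cW_k^j$ let $\theta_Q$ minimize
$\theta\mapsto\int_Q|\theta\wedge\vartheta_k|$. The triangle inequality gives,
for every unit vector $\theta$,
\begin{equation}\label{median}
|\theta\wedge\theta_Q|\le\frac2{|Q|}\int_Q|\theta\wedge\vartheta_k|.
\end{equation}

\emph{A telescoping sum.} Let $[u]_{\R^n}=1$ and $u_k=M_ku$. By
Lemma~\ref{L3.2},
\begin{equation}\label{mart}
\|Du_k\|_1\le C,\qquad\|M_kDu_{k+1}-Du_k\|_1\le C\lam .
\end{equation}
For $\theta\in\Theta$ consider the Euclidean norm
$\sN_\theta(p)=(\alpha^2|p|^2+|p\wedge\theta|^2)^{1/2}$. For a linear map
$F\colon\R^n\to X$ put $\sN_\theta(F)=\max_{\|x^*\|\le1}\sN_\theta(x^*F)$, and
define
\[
\Delta_k=\lam+\sum_{\theta\in\Theta}
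\|M_k\sN_\theta(Du_{k+1})-\sN_\theta(Du_k)\|_1 .
\]
Since $M_k\sN_\theta(Du_{k+1})\ge\sN_\theta(M_kDu_{k+1})$, it follows from
\eqref{mart} and Lemma~\ref{L3.2}(a) that the term belonging to $\theta$ is at
most $\int\sN_\theta(Du_{k+1})-\int\sN_\theta(Du_k)+C\lam$. Therefore
\begin{equation}\label{tele}
\sum_{k=0}^K\Delta_k\le C_\alpha(1+K\lam).
\end{equation}

Next we show that
\begin{equation}\label{flat}
\int_{\Omega_k}\sN_{\vartheta_k(z)}(Du_k(z))\,dz
\le C\alpha+C_\alpha(\Delta_{k-1}+\eta^{1/(2n)}).
\end{equation}
For $P\in\cW_{k-1}^0$ and $\theta\in\Theta$ let
\[
Y_{P,\theta}=\min_{x^*,\,\ell}\int_{3P}
\bigl(\sN_\theta(Du_k)-\ell(x^*Du_k)\bigr),
\]
where $\|x^*\|\le1$ and $\ell$ has norm one on $(\R^n,\sN_\theta)$. The
integrand is nonnegative. For $z\in P$ choose a pair that norms
$M_{k-1}Du_k(z)$. Then \eqref{ball} gives
\[
Y_{P,\theta}\le C|P|\bigl(M_{k-1}\sN_\theta(Du_k)
-\sN_\theta(M_{k-1}Du_k)\bigr)(z).
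\]
Averaging over $z\in P$, we get
$\sum_{P,\theta}Y_{P,\theta}\le C_\alpha\Delta_{k-1}$.

Take a minimizing pair and put $w=x^*u_k$. The nonnegative functions
$\sN_\theta(Du_k)-\sN_\theta(\nabla w)$ and
$\sN_\theta(\nabla w)-\ell(\nabla w)$ have integrals at most $Y_{P,\theta}$
over $3P$. If $\ell$ attains its norm in the direction $\nu$, strict convexity
gives $\sN_\theta(p)-\ell(p)\ge|p|/C_\alpha$ for
$p\notin\Gamma(\nu,\alpha/20)$. Let
$S_\theta=\{z\in P\cap\Omega_k\colon\vartheta_k(z)=\theta\}$. By
Lemma~\ref{L3.1},
\begin{align*}
\int_{S_\theta}\sN_\theta(Du_k)
&\le Y_{P,\theta}+\int_{S_\theta}
\bigl(\alpha|\nabla w|+|\nabla w\wedge\theta|\bigr)\\
&\le3\alpha[u_k]_{S_\theta}
+C_\alpha\bigl(Y_{P,\theta}+\eta^{1/(2n)}[u_k]_{3P}\bigr).
\end{align*}
The sets $S_\theta$ are disjoint, so summation over $P$ and $\theta$ proves
\eqref{flat}.

\emph{Proof of \textup{(c)}.} Put
$|F|_\theta=\max_{\|x^*\|\le1}|x^*F\wedge\theta|$; this is the norm of $F$ on
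$\theta^\perp$. We have
\[
|F|_{\theta'}\le|F|_\theta+|\theta\wedge\theta'|\,|F|,\qquad
|\theta\wedge\theta'|\,|F|\le|F|_\theta+|F|_{\theta'} .
\]
For $Q\in\cW_k^j$ let $\theta^*$ minimize
$\Phi_Q(\theta)=\int_{\tilde Q}|Du_{k+1}|_\theta$. These two inequalities and
\eqref{median} yield
\[
\Phi_Q(\theta_Q)\le\Phi_Q(\theta^*)+|\theta^*\wedge\theta_Q|\,[u_{k+1}]_{\tilde Q}
\le\frac5{|Q|}\int_Q\Phi_Q(\vartheta_k(z))\,dz .
\]
By \eqref{ball}, $\Phi_Q(\theta)\le C|Q|\,M_k\sN_\theta(Du_{k+1})(z)$ for
$z\in Q$ and $\theta\in\Theta$. Hence
\[
\sum_{Q\in\cW_k^j}\Phi_Q(\theta_Q)
\le C\int_{\Omega_k}\sN_{\vartheta_k}(Du_k)+C\Delta_k .
\]
The Poincar\'e inequality on the sections of $\tilde Q$ orthogonal to
$\theta_Q$ gives
\[
\beta_Q(u)\le\frac1s\int_Q\|u-u_{k+1}\|+C\Phi_Q(\theta_Q).
\]
With $r=\lam d_{k+1}$ we have $\|u-u_{k+1}\|\le r\int_0^1M_{tr}|Du|\,dt$, and
$r\le C\lam s$ on $Q$. So the first terms on the right have sum at most
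$C\lam$. Combining these estimates with \eqref{flat} and \eqref{tele}, we
obtain
\[
\frac1{Kq}\sum_{k,j}\sum_{Q\in\cW_k^j}\beta_Q(u)
\le C\alpha+C_\alpha\Bigl(\frac1K+\lam+\eta^{1/(2n)}\Bigr).
\]
This is at most $\gamma$ for suitable $\alpha,K,\lam,\tau$.
\end{proof}

\section{Operators on a single cube}

Let $q$ be odd, and put $\ka=1/(10q)$, $L=\ka^{-2}$ and $R=2L+1$. Fix a directed
cube $Q$ of side $s$. Tile $\R^n$ by a lattice of \emph{boxes} that have one
edge of length $\ka^2s/(3nL)$ parallel to $\theta_Q$, the other edges being $L$
times as long. Their orientation is to depend only on $\theta_Q$. We allow $q$
positions of the lattice, called \emph{shifts}: one has a vertex at the centre
of $Q$, and the others are its translates by $j/q$ times the diagonal of a box.

By scaling we may assume that the short edge has length $1$. We use coordinates
$(x,y)\in\R^{n-1}\times\R$ in which the boxes are $P=(i,k)+I$ with
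$(i,k)\in\Z^{n-1}\times\Z$. The true derivative then is
\[
Du=(\ka^2\partial_xu,\ \partial_yu),
\]
and all integrals change by a common factor. Let $P^*$ be the union of $P$ and
its neighbours with the same $k$. Its true diameter is at most $\ka^2s$.

Call $P$ \emph{active} if $P\subset Q_{2\ka}$, and let $G_Q$ be the union of the
sets $P_{3\ka}$ over the active boxes. Since $6\ka<1/q$,
\begin{equation}\label{shift}
\text{each point of $Q_{3\ka}$ lies in $G_Q$ for all but at most $n$ shifts.}
\end{equation}

Now fix an integer $N\ge1$, the \emph{fineness}, and put $h=1/(NR)$. A
\emph{slab} is a set $\{l/N+Lh<y<l/N+(L+1)h\}$ with $l\in\Z$. The part of an
active box $P$ lying in the slabs is tiled by $Nh^{1-n}$ cubes of side $h$, the
\emph{cells} of $P$. For a cell $c$ let $\phi_c\colon I\to c$ be the homothety.
Let $\Lambda_Q$ be the union of all the sets $c_\ka$. A cell of $(i,k)+I$ is
\emph{inner} if it lies over $i+[\ka,1-\ka]^{n-1}$. Since $h\le\ka$, all but a
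proportion $C\ka$ of the cells of a box are inner.

For a function $F$ let $F_P$ be its restriction to $P$, translated to $I$.
Define operators $\cA_Q,\cB_Q$ on integrable fields as follows. Off the active
boxes they change nothing. On an active box $P$,
\[
(\cA_QF)_P=h^n\sum_{c\subset P}F\circ\phi_c,\qquad
(\cB_QF)\circ\phi_c=R\,F_P,
\]
and $\cB_QF=0$ between the slabs. Then $\cB_Q$ is an isometry of $L^1$, the
operator $\cA_Q$ is a contraction, and $\cA_Q\cB_Q=\Id$. The next lemma
approximates them by operators that preserve gradients.

\begin{lemma}\label{L4}
There are linear operators $A_Q,B_Q$ on Sobolev functions such that $A_Qu-u$
and $B_Qu-u$ are compactly supported in the interior of $Q$ and depend only on
$Du|_Q$. For $X$-valued $u$, and with constants independent of $N$:
\begin{itemize}
\item[\rm(a)] $\int_Q|DA_Qu-\cA_QDu|\le C\ka[u]_Q+C[u]_{Q\setminus\Lambda_Q}$;
\item[\rm(b)] $\int_Q|DB_Qu-\cB_QDu|\le
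C\ka[u]_Q+C[u]_{Q\setminus G_Q}+C_\ka\beta_Q(u)$;
\item[\rm(c)] $\|DB_Qu\|_{L^\infty(Q)}\le C_\ka\|Du\|_{L^\infty(Q)}$;
\item[\rm(d)] if $c,c'$ are inner cells of the same box, then
$(B_Qu)\circ\phi_c-(B_Qu)\circ\phi_{c'}$ is constant.
\end{itemize}
\end{lemma}

It will be essential that the last constant in (a) does not depend on $\ka$.

\begin{proof}
\emph{The fine part.} For $f\in W^{1,1}(I;X)$ let $f_0,f_1$ be the traces on
$y=0$ and $y=1$, and let $m_0,m_1$ be their means. Put
\[
J(f)=m_1-m_0=\int_I\partial_yf,\qquad \ell f=m_0+J(f)y,\qquad
o(f)=\|f_0-m_0\|_1+\|f_1-m_1\|_1 .
\]
Fix $\psi\in C_c^\infty(I)$, a product of one-dimensional cutoffs, with
$\psi=1$ on $I_\ka$ and partial derivatives bounded by $C/\ka$. Let
$Vf=\psi(f-\ell f)$. Then
\begin{equation}\label{fine}
[\ell f+Vf-f]_I\le C\bigl(\ka[f]_I+[f]_{I\setminus I_\ka}+o(f)\bigr).
\end{equation}
Indeed, the derivative in question is
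$(\psi-1)(Df-D\ell f)+(f-\ell f)D\psi$. The first term contributes at most
$[f]_{I\setminus I_\ka}+C\ka[f]_I$. The $x$-part of the second contributes at
most $C\ka\|f-\ell f\|_1\le C\ka(o(f)+2[f]_I)$. Its $y$-part is controlled by
\[
\frac1\ka\int_{y<\ka}\|f-\ell f\|
\le\|f_0-m_0\|_1+\int_{y<\ka}\|\partial_yf\|+\ka\|J(f)\|
\]
and the corresponding inequality at $y=1$. This proves \eqref{fine}.

\emph{The coarse part.} Let $m_{i,k}$ be the mean of the trace of $u$ on the
bottom face of $(i,k)+I$. Let $g_i(y)$ be the piecewise affine function with
$g_i(k)=m_{i,k}$. Choose a Lipschitz function $\chi\ge0$, supported in
$[-\ka,1+\ka]^{n-1}$, with $|\nabla\chi|\le C/\ka$ and
$\sum_i\chi(x-i)=1$. Then $\chi=1$ on $[\ka,1-\ka]^{n-1}$.

Put $\sigma_0(y)=y$. Let $\sigma_1$ be the continuous function that agrees with
$\sigma_0$ on $N^{-1}\Z$, has slope $R$ in the slabs and is constant between
them. For $\sigma\in\{\sigma_0,\sigma_1\}$ define
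\[
E_\sigma u(x,y)=\sum_i\chi(x-i)\,g_i(\sigma(y)).
\]
For $P=(i,k)+I$ let $\omega_P$ be the maximum of $\|m_{i',k}-m_{i,k}\|$ over
the neighbours $i'$ of $i$. On $P$ the function $E_\sigma u$ equals
$g_i(\sigma(y))$ unless $x$ belongs to a set of measure at most $C\ka$. Also
$\|g_{i'}-g_i\|\le\omega_P+[u]_{P^*}$ on $[k,k+1]$. It follows that
\begin{equation}\label{coarse}
\int_P\bigl|DE_\sigma u-(0,\sigma'J(u_P))\bigr|
\le C\ka[u]_{P^*}+C\ka^2\omega_P .
\end{equation}
The Poincar\'e inequality on $P^*$ gives
\begin{equation}\label{close}
\int_P\|E_\sigma u-u\|\le CL[u]_{P^*}.
\end{equation}

We need two bounds for $\omega_P$. For $k<y<k+1$ the mean of $u(\cdot,y)$ over
$i'+(0,1)^{n-1}$ is within $[u]_{P^*}$ of $m_{i',k}$. Comparing these means
through $\partial_xu$, and averaging over the heights outside the slabs, we get
the first of the inequalities
\begin{equation}\label{omega}
\ka^2\omega_P\le2\ka^2[u]_{P^*}+C[u]_{P^*\setminus\Lambda_Q},\qquad
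\omega_P\le2[u]_{P^*}+b_P .
\end{equation}
In the second, $b_P=\int_{P^*}\|u-g(y)\|$ for an arbitrary function $g$; it
follows by comparing the means with $g(y)$.

\emph{The operators.} Let $\Psi$ be a cutoff supported in $Q_\ka$, equal to $1$
on $Q_{2\ka}$, with $|D\Psi|\le C/(\ka s)\le C\ka/L$. If $P$ meets its support,
then $P^*\subset Q$. For active $P$ put
\[
\bar u_P=h^{n-1}\sum_{c\subset P}u\circ\phi_c
\qquad\text{on }\hat I=(0,1)^{n-1}\times(-L,L+1).
\]
Note that the sets $\phi_c(\hat I)$ tile $P$. With $z_P=(i,k)$, and extending
each $Vf$ by zero, define
\begin{align*}
A_Qu&=(1-\Psi)u+\Psi E_{\sigma_0}u+\sum_{P\text{ active}}(V\bar u_P)(\cdot-z_P),\\
B_Qu&=(1-\Psi)u+\Psi E_{\sigma_1}u
+\frac1N\sum_{P\text{ active}}\ \sum_{c\subset P}(Vu_P)\circ\phi_c^{-1}.
\end{align*}
Since $1/(Nh)=R$ and $\sigma_1'\le R$, we have (c). On an inner cell
$(B_Qu)\circ\phi_c$ differs from $N^{-1}(\ell u_P+Vu_P)$ by a constant, which
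gives (d).

We prove (a) and (b) box by box. On a box that is not active but meets the
support of $\Psi$, the error is $D(\Psi(E_\sigma u-u))$. By \eqref{coarse} and
\eqref{close} its integral is at most
\begin{equation}\label{inactive}
C[u]_P+C\ka[u]_{P^*}+C\ka^2\omega_P .
\end{equation}
Such a box is disjoint from $\Lambda_Q$ and from $G_Q$.

Let $P$ be active, and let $P'$ be the part of $P$ outside the slabs. On $I$ we
have $D\bar u_P=(\cA_QDu)_P$. Moreover
\[
[\bar u_P]_I\le[u]_P,\qquad
[\bar u_P]_{\hat I\setminus I_\ka}\le[u]_{P\setminus\Lambda_Q},\qquad
\|J(u_P)-J(\bar u_P)\|\le[u]_{P'} .
\]
In the true metric, the two components of $\hat I\setminus I$ are cubes of side
$L$. On a cube of any size, the $L^1$-distance of the trace on a face from its
mean is at most $C\int|Df|$. Hence
\[
o(\bar u_P)\le C[\bar u_P]_{\hat I\setminus I}\le C[u]_{P\setminus\Lambda_Q}.
\]
Now \eqref{coarse}, and \eqref{fine} for $f=\bar u_P$, give
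\[
\int_P|DA_Qu-\cA_QDu|\le C\ka[u]_{P^*}+C[u]_{P\setminus\Lambda_Q}+C\ka^2\omega_P .
\]
Sum this and \eqref{inactive} over $P$ and use the first inequality in
\eqref{omega}. This proves (a).

For (b), we have on an active box
\[
DB_Qu-\cB_QDu=\bigl(DE_{\sigma_1}u-(0,\sigma_1'J(u_P))\bigr)+\cB_QF,
\]
where $F_P=D(\ell u_P+Vu_P-u_P)$. Comparing the traces of $u_P$ with its
sections at distance less than $\ka$ from the two faces gives
\[
o(u_P)\le C[u]_{P\setminus P_\ka}+C\ka^{-1}b_P .
\]
Thus, by \eqref{fine}, \eqref{coarse} and the second inequality in
\eqref{omega}, the error on $P$ is at most
$C\ka[u]_{P^*}+C[u]_{P\setminus G_Q}+C_\ka b_P$. The same bound holds for
\eqref{inactive}. Sum over $P$ and take the infimum over $g$.
\end{proof}

\section{Proof of Theorem 1.2}

Let $Z=I\setminus E$; we may assume that $\eps$ is small. Put $\ka_0=1/12$ and
$L_0=1$. For $p\ge1$ choose odd integers $q_p$ such that the numbers
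$\ka_p=1/(10q_p)$ have sum at most $\eps$, and put $L_p=\ka_p^{-2}$. We also
need numbers $\gamma_p>0$. The smallness conditions imposed on $\gamma_p$ below
involve only $n$, $p$ and $\ka_0,\dots,\ka_p$, so these numbers can be fixed in
advance. Let $M(p)$ and $\delta_p$ be given by Proposition~\ref{P3} for $q_p$
and $\gamma_p$, and put $m_p=q_pM(p)$.

At step $p\ge0$ we construct operators $A^{(p)},B^{(p)}$ and a family of
disjoint cells, each similar to $(0,L_p)^{n-1}\times(0,1)$. Some of the cells
are collected into disjoint \emph{groups} of $m_{p+1}$ cells, with these
properties:
\begin{itemize}
\item[(i)] the cells of a group are translates of one another, and for every
$u$ so are the restrictions of $DB^{(p)}u$ to them;
\item[(ii)] $|Z\cap c|\le\delta_{p+1}|c|/(m_{p+1}L_p^{n-1})$ for every cell $c$
in a group.
\end{itemize}
We write $\Lambda_p$ for the union of the sets $c_{\ka_p}$ over all cells of
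step $p$, and $H_p$ for the union of the sets $c_{3\ka_p}$ over those in
groups.

\medskip
\emph{Step $0$.} By the density theorem there are $m_1$ disjoint parallel cubes
$c\subset U$, of a common side $h$, that satisfy (ii). They form the only
group. With the homotheties $\phi_c\colon I\to c$ put
\[
B^{(0)}u=\frac{h^{1-n}}{m_1}\sum_c(\iota u)\circ\phi_c^{-1},\qquad
A^{(0)}w=h^{n-1}\sum_c\pi(w\circ\phi_c).
\]
By \eqref{iota} we have $A^{(0)}B^{(0)}=\Id$, $[B^{(0)}u]\le C[u]$ and
$[A^{(0)}w]\le C[w]_{\Lambda_0}$. Also $DB^{(0)}u=0$ off $H_0$.

\medskip
\emph{Step $p\ge1$.} Consider a group of step $p-1$, scaled so that the
shortest edge of a cell is $1$. Translate all its cells onto one of them, $c$,
and let $Z'\subset c$ be the union of the translated parts of $Z$. By (ii),
$|Z'|\le\delta_p$. Apply Proposition~\ref{P3} to $Z'$, and delete the cubes that
do not meet $c_{3\ka_{p-1}}$. If $\gamma_p$ is small, the remaining cubes lie in
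$c_{\ka_{p-1}}$. Use each of the $M(p)$ families $q_p$ times, once with each
shift. Translate the resulting $m_p$ families to the $m_p$ cells of the group,
one to each.

Do this for every group, and let $U_p$ be the union of all the cubes $Q$
obtained. They are pairwise disjoint, and
\begin{equation}\label{sets}
Z\cap H_{p-1}\subset U_p\subset\Lambda_{p-1},\qquad|U_p|\le\gamma_p,\qquad
|Z\cap Q|\le\gamma_p|Q| .
\end{equation}

We apply Section~4 to each $Q$ with $\ka=\ka_p$. The cells arising in this way
are the cells of step $p$; it remains to choose the fineness. The ratio
$|P|/|Q|$ depends only on $\ka_p$. So for small $\gamma_p$ every active box
satisfies $|Z\cap P|\le\ka_p|P|/(2R)$. Divide $P$, in the coordinates of
Section~4, into cubes of side $h$. As $N\to\infty$, the total measure of those
that violate (ii) tends to $|Z\cap P|$, by the density theorem. The cells of
$P$ have total measure $|P|/R$. Hence, for large $N$, at most a proportion
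$\ka_p$ of them violate (ii).

Choose such an $N$ for each $Q$, so large that each active box has at least
$m_{p+1}/\ka_p$ cells. In each active box form as many groups as possible from
the inner cells satisfying (ii). All but a proportion $C\ka_p$ of the cells of
the box then belong to groups. Define
\[
A_p=\Id+\sum_Q(A_Q-\Id),\qquad B_p=\Id+\sum_Q(B_Q-\Id),
\]
\[
A^{(p)}=A^{(p-1)}A_p,\qquad B^{(p)}=B_pB^{(p-1)} .
\]
The series converge strongly on $W(X)$ by Lemma~\ref{L4}, and (i) follows from
part (d) of that lemma. Define $\cA_p,\cB_p$ from the $\cA_Q,\cB_Q$ in the same
way.

\medskip
\emph{Estimates for $B^{(p)}$.} Let $v=B^{(p-1)}u$, and return to a group of
step $p-1$. By (i), $v$ is the same function on all its cells, up to
translations and constants. After subtracting a constant, $v|_c$ has an
extension in $W^{1,1}(\R^n;X)$ whose derivative has integral at most
$C_{\ka_{p-1}}[v]_c$. Apply Proposition~\ref{P3}(c) to this extension and sum
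over the groups. This gives the first of the inequalities
\[
\sum_Q\beta_Q(v)\le C_{\ka_{p-1}}\gamma_p[v],\qquad
\sum_Q[v]_{Q\setminus G_Q}\le C\ka_p[v].
\]
The second follows in the same way from Proposition~\ref{P3}(b) and
\eqref{shift}. For small $\gamma_p$, Lemma~\ref{L4}(b) now yields
\begin{equation}\label{B}
\|DB_pv-\cB_pDv\|_1\le C\ka_p[v].
\end{equation}
As $\cB_p$ is an isometry, $[B_pv]\le(1+C\ka_p)[v]$. Hence $[B^{(p)}u]\le C[u]$
for all $p$.

The operator $\cB_p$ divides the mass of an active box equally among its cells,
and it carries $P_{3\ka_p}$ to the sets $c_{3\ka_p}$. Thus
\[
\int_{U_p\setminus H_p}|\cB_pDv|\le\sum_Q[v]_{Q\setminus G_Q}+C\ka_p[v],
\]
and \eqref{B} gives
\begin{equation}\label{loss}
[B^{(p)}u]_{U_p\setminus H_p}\le C\ka_p[u].
\end{equation}
By \eqref{sets}, $Z\setminus U_p\subset Z\setminus H_{p-1}$, and step $p$ changes
nothing off $U_p$. Induction therefore gives
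\begin{equation}\label{avoid}
[B^{(p)}u]_{Z\setminus H_p}\le C(\ka_1+\dots+\ka_p)[u]\le C\eps[u].
\end{equation}

\medskip
\emph{Estimates for $A^{(p)}$.} By Lemma~\ref{L4}(a) there is $C_0=C_0(n)$ such
that, for every $w$,
\begin{equation}\label{A}
\|DA_pw-\cA_pDw\|_1\le C_0\ka_p[w]_{U_p}+C_0[w]_{U_p\setminus\Lambda_p}.
\end{equation}
The last term need not be small, but it is charged to a region where no later
step takes place. To use this, put
\[
|w|_p=[w]_{\Lambda_p}+(1+2C_0)[w]_{\Lambda_0\setminus\Lambda_p}.
\]
By \eqref{A},
\[
[A_pw]_{U_p}\le(1+C_0\ka_p)[w]_{\Lambda_p}+(1+2C_0)[w]_{U_p\setminus\Lambda_p}.
\]
Since $\Lambda_p\subset U_p\subset\Lambda_{p-1}$, it follows that
$|A_pw|_{p-1}\le(1+C_0\ka_p)|w|_p$. Hence $[A^{(p)}w]\le C[w]_U$ for all $p$.

Apply \eqref{A} to $w=B_pv$, where again $v=B^{(p-1)}u$. By \eqref{B},
\eqref{loss} and $\cA_p\cB_p=\Id$ we get $[A_pB_pv-v]\le C\ka_p[u]$. Since
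\[
A^{(p)}B^{(p)}-A^{(p-1)}B^{(p-1)}=A^{(p-1)}(A_pB_p-\Id)B^{(p-1)},
\]
we conclude that
\begin{equation}\label{AB}
\|A^{(p)}B^{(p)}-\Id\|_r\le C\eps .
\end{equation}

\medskip
\emph{Passage to the limit.} Let $u$ be Lipschitz. Lemma~\ref{L4}(c) and
$|U_p|\le\gamma_p$ give
\[
[B^{(p)}u-B^{(p-1)}u]\le
2\gamma_p\,C_{\ka_1}\cdots C_{\ka_p}\|DB^{(0)}u\|_\infty ,
\]
and \eqref{A} gives $[A^{(p)}u-A^{(p-1)}u]\le C\gamma_p\|Du\|_\infty$. We
require $\gamma_pC_{\ka_1}\cdots C_{\ka_p}\le2^{-p}$, where these constants are
taken to be at least $1$. The Lipschitz functions are dense, so $A^{(p)}$ and
$B^{(p)}$ converge strongly to operators $A$ and $B$. They satisfy
$[Bu]\le C[u]$ and $[Aw]\le C[w]_U$, and $DBu=0$ off $U$.

Since $|H_p|\to0$, \eqref{avoid} gives $[Bu]_Z\le C\eps[u]$. By \eqref{AB},
$\|AB-\Id\|_r\le1/2$ for small $\eps$. Replace $A$ by $(AB)^{-1}A$ and $\eps$ by
$\eps/C$. This proves Theorem~\ref{T2}. \qed

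\section{Operators satisfying the Daugavet equation}

We finally prove Theorem~\ref{T3}. Let $u$ be a polynomial with $[u]=1$, and let
$\rho$ be the image of the measure $|\nabla u|\,dz$ under $u$. This is an
absolutely continuous probability measure whose support is the closure of
$u(I)$. For bounded $f$ with primitive $\Phi$ put $\mathcal Jf=\Phi\circ u$.
Then $\nabla\mathcal Jf=f(u)\nabla u$, so $\mathcal J$ extends to an isometric
embedding of $L^1(\rho)$ into $W$.

Let $\Pi_m$ be the partition of $u(I)$ into $2^m$ intervals of equal measure.
For $F\in\Pi_m$ put $v_F=\mathcal J1_F$, and let
\[
\eps_m=\sum_{F\in\Pi_m}[Tv_F]_{u^{-1}(F)} .
\]
We have $\sum v_F=u$ and $\sum[v_F]=1$, and $\nabla v_F$ vanishes off
$u^{-1}(F)$. Therefore
\[
\|\Id+T\|\ge\sum_F[v_F+Tv_F]\ge1+\sum_F[Tv_F]-2\eps_m\ge1+[Tu]-2\eps_m .
\]
It suffices to show that $\inf_m\eps_m=0$ for a set of $u$ that is dense in the
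unit sphere.

\medskip
(a) Since $W$ embeds into $L^1$, the operator $S=\nabla T\mathcal J$ fixes no
copy of $L^1$. Enflo and Starbird \cite{ES} proved that an operator $S$ between
$L^1$-spaces fixes a copy of $L^1$ if
$\inf_m\int\max_{F\in\Pi_m}|S1_F|>0$. So this infimum is zero. The sets
$u^{-1}(F)$ are disjoint, whence $\eps_m\le\int\max_F|S1_F|$.

\medskip
(b) By Proposition~\ref{P2}, $a=0$ almost everywhere. From \eqref{kernel} and
dominated convergence we get
\[
\limsup_m\eps_m\le\int_I\nu_z\bigl(\{y\colon u(y)=u(z)\}\bigr)\,|\nabla u(z)|\,dz .
\]
For $y\ne z$ the vectors $\xi$ with $u(y)+\xi\cdot y=u(z)+\xi\cdot z$ form a
hyperplane. Since $\nu_z(\{z\})=0$, Fubini's theorem shows that the integral
vanishes when $u$ is replaced by $u+\xi\cdot z$, for almost every $\xi$. After
normalization these polynomials form the required dense set. \qed

\end{document}
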